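# Magnetization profile and bulk critical exponents of marginal aperiodic Ising quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semi-infinite Ising quantum chains with a marginal aperiodic modulation generated by a primitive substitution. The known expression for the surface magnetization is extended to an arbitrary site, where it acquires a determinant factor that can be analyzed one scale at a time. This gives the whole near-critical magnetization profile, up to bounded factors and for any modulation strength. Every moment of the bulk magnetization follows a pure power law, with an exponent $\beta(q)$ fixed by the leading eigenvalue of a transfer operator. To second order in the modulation amplitude, $\beta(q)=q/8+q(2-q)(z-1)/16$ for all these sequences, where $z$ is the anisotropy exponent. The bulk order parameter is thus nonuniversal and multifractal. For the period-doubling sequence and $q>0$, we prove that $\beta(q)$ tends to $1-\ln3/\ln4$ at strong modulation.

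## I. Introduction

Layered Ising models have long been used to test how aperiodic order affects a phase transition. In the extreme anisotropic limit they reduce to the quantum chain

$$
\mathcal H=-\frac12\sum_{k\ge1}\left[\sigma_k^z+\lambda_k\sigma_k^x\sigma_{k+1}^x\right].\tag{1.1}
$$

According to Luck's criterion [1], the critical behavior depends on the fluctuations of the partial sums of $\ln\lambda_k$. The modulation is marginal when they grow logarithmically, and continuously varying exponents are then expected.

Exact magnetic exponents were first obtained at the surface, from Peschel's formula [2]

$$
m_s=S^{-1/2},\qquad S=\sum_{k\ge1}\prod_{j<k}\lambda_j^{-2}.\tag{1.2}
$$

Turban, Iglói and Berche [3] summed this series for the period-doubling sequence with coupling ratio $r$. They found $\beta_s=\ln(r^{1/3}+r^{-1/3})/(2\ln2)$. Marginal chains were later shown to scale anisotropically, with a varying exponent $z$ [4–6]. Hermisson and Grimm [7] obtained $\beta_s$ for general substitutions and listed the bulk magnetization as an open problem.

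Much less is known away from the surface. Berche, Berche and Turban [4] found numerically that the local magnetic exponent depends on the site, and suggested multifractal statistics. Spin exponents of quasiperiodic chains with logarithmic fluctuations have also been estimated numerically [8]. The approximate strong-disorder renormalization of Oliveira Filho, Faria and Vieira [9] predicts $\beta=1-\ln3/\ln4$ for the strongly modulated period-doubling chain. Chelkak, Hongler and Mahfouf [10] expressed the magnetization of a layered half-plane through a minor of the square root of a Jacobi matrix, leaving its asymptotics for general couplings open.

Here we determine the magnetization $m_n$ at every site $n$, for the marginal sequences specified in Sec. II. Let $t$ be the deviation from the critical point, $\delta$ the modulation amplitude and $\Lambda$ the inflation factor. We prove that

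$$
m_n\asymp\min(1,nt)^{\beta_s}\exp\Big[-\sum_{i=0}^{K-1}\Phi\big(T^ie(n)\big)\Big],\qquad K=\lfloor\log_\Lambda\min(n,1/t)\rfloor .\tag{1.3}
$$

The sign $\asymp$ means that the ratio of the two sides lies between positive constants independent of $n$ and $t$. The sequence $e(n)$ is the address of the site in the substitution hierarchy, $T$ is the shift, and $\Phi$ is a Hölder function constructed below. The case $n=1$ gives back the surface exponents of Refs. [3,7].

For bulk averages and every real $q$, Eq. (1.3) leads to

$$
\overline{m^q}\asymp t^{\beta(q)},\qquad \beta(q)=1-\frac{P(-q\Phi)}{\ln\Lambda},\tag{1.4}
$$

where $P$ is the topological pressure. At weak modulation we obtain

$$
\beta(q)=\frac q8+\frac{q(2-q)}{16}\,(z-1)+o(\delta^2).\tag{1.5}
$$

For the period-doubling sequence and $q>0$ we also prove

$$
\lim_{|\ln r|\to\infty}\beta(q)=1-\frac{\ln3}{\ln4}.\tag{1.6}
$$

Section II collects the properties of the sequences. In Sec. III the local magnetization of an arbitrary chain is written as an integral over scales. We then treat a general marginal sequence (Sec. IV), weak modulations (Sec. V) and the period-doubling sequence (Sec. VI). Section VII is a discussion.

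## II. Marginal sequences and block sums

Let $w=w_1w_2\ldots$ be a fixed point of a primitive substitution $\mathcal S$ with leading eigenvalue $\Lambda>1$. The couplings are

$$
\lambda_k=(1-t)^{-1/2}e^{\delta v(w_k)},\qquad 0<t\le\tfrac12,\tag{2.1}
$$

where $v$ is a real function of the letters, extended additively to words. We assume that, after replacing $\mathcal S$ by one of its powers,

$$
v_i(a)=v(\mathcal S^ia)\ \longrightarrow\ v_\infty(a)\qquad(i\to\infty)\tag{2.2}
$$

for every letter $a$. The convergence is then exponential, and $v$ has zero mean, so that $t=0$ is the critical point.

Condition (2.2) holds for every $v$ of zero mean when each nonleading eigenvalue of the substitution matrix either lies inside the unit circle or is a semisimple root of unity. This covers all two-letter substitutions with second eigenvalue $\pm1$, such as period-doubling and three-folding, and also the paper-folding sequence. For couplings $\lambda r^{f_k}$ with $f_k=0,1$, one has $\delta=\ln r$, $v=f-\overline f$ and $t=1-(\lambda_c/\lambda)^2$.

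Taking a further power, we may suppose that each $\mathcal S(a)$ contains all the letters and that $w$ extends to a two-sided fixed point with the same subwords. Until Sec. VI, positive constants $c,C$ are independent of $n$, $t$ and the levels considered, and are uniform for bounded $\delta$.

With $V_k=v(w_1\ldots w_{k-1})$, define

$$
\rho_k=\prod_{j<k}\lambda_j^{-2}=(1-t)^{k-1}e^{-2\delta V_k},\qquad \mu_k=\rho_k^{-1},\qquad S_n=\sum_{k\le n}\rho_k .\tag{2.3}
$$

We call $\rho_k$ a resistance and $\mu_k$ a capacitance, and write $\rho(I)$, $\mu(I)$ for their sums over an interval $I$.

Since $w=\mathcal S^iw$, the chain splits into *blocks of level $i$*, each carrying a word $\mathcal S^ia$ of length $\asymp\Lambda^i$. The letter $a$ is the type of the block. Introduce the positive matrix

$$
M_{ab}(\alpha)=\sum_{\mathcal S(a)=ubu'}e^{\alpha v_\infty(u)},\tag{2.4}
$$

with leading eigenvalue $\Theta(\alpha)$, and put $\Theta_\pm=\Theta(\pm2\delta)$.

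At $t=0$ the block sums, measured from the first site of the block, pass from level $i$ to level $i+1$ through the matrices (2.4) with $v_i$ in place of $v_\infty$. Their entries differ from the limiting ones by factors $1+O(e^{-ci})$. We use the limiting matrices above level $i/2$ and apply the Perron–Frobenius theorem. For a block $I$ of level $i$ and type $a$ starting at $k$, this gives

$$
\rho(I)=\rho_k\Theta_-^iR_-(a)\,e^{O(e^{-ci}+\Lambda^it)},\qquad
\mu(I)=\mu_k\Theta_+^iR_+(a)\,e^{O(e^{-ci}+\Lambda^it)},\tag{2.5}
$$

where $R_\pm$ are positive leading eigenvectors. The known exponents [6,7] are given by

$$
\Theta_-=\Lambda^{2\beta_s},\qquad \Omega\equiv(\Theta_+\Theta_-)^{1/2}=\Lambda^z .\tag{2.6}
$$

Let $N=\lfloor\log_\Lambda(1/t)\rfloor$. Up to level $N$, adjacent blocks have comparable resistances and comparable capacitances, because the $v_i$ are bounded. Every block has at least two sub-blocks. Hence, for $I\subset I'$ of levels $i\le i'\le N$,

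$$
\rho(I)\mu(I)\asymp\Omega^{2i},\qquad \frac{\rho(I)}{\rho(I')},\ \frac{\mu(I)}{\mu(I')}\le e^{-c(i'-i)} .\tag{2.7}
$$

Across $j$ consecutive blocks of level $N$, $V$ changes by $O(1+\ln j)$, as one sees by grouping them into larger blocks. The factor $(1-t)^k$ therefore makes their resistances decay exponentially to the right, and their capacitances to the left.

Let $I_i$ be the block of level $i$ containing $n$. With $K$ as in (1.3), it follows that

$$
S_n\asymp\Theta_-^K,\quad S\asymp\Theta_-^N,\quad S_n\ge c\rho(I_K),\quad \mu([1,n])\le C\mu(I_K).\tag{2.8}
$$

Moreover $S_n\le C\rho(I_K)$ if $K<N$, while $\rho([n,\infty))\le C\rho(I_K)$ if $K=N$.

## III. Local magnetization

In this section the couplings are arbitrary, positive and bounded, with $S<\infty$. We define $m_n$ as the limit of $\langle\sigma_n^x\sigma_{L+1}^x\rangle\ge0$ on a chain of $L+1$ spins with no transverse field on the last one.

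The Jordan–Wigner transformation [11] gives $\mathcal H=-\frac i2\sum B_kD_{kl}A_l$ in terms of Majorana operators. The $L\times(L+1)$ matrix $D$ has nonzero entries $D_{kk}=1$ and $D_{k,k+1}=-\lambda_k$. With $J=DD^T$, the ground-state contractions $\langle iB_kA_l\rangle$ form the matrix $U=J^{-1/2}D$. The null vector of $D$ is $\psi_k=(\rho_k/S_{L+1})^{1/2}$, and adding it to $U$ as a top row produces an orthogonal matrix.

Since $\sigma_n^x\sigma_{L+1}^x=\prod_{k=n}^L(-iB_kA_{k+1})$, Wick's theorem expresses the correlation as a lower right minor of this orthogonal matrix. Up to a sign it equals the complementary $n\times n$ minor.

Let $\psi_*$ consist of the first $n$ components of $\psi$, and let $D_*$ be the upper left $(n-1)\times n$ block of $D$. Multiply the $n\times n$ block on the right by $(\psi_*,D_*^T)$, whose determinant has modulus $|\psi_*|\det(D_*D_*^T)^{1/2}$. Using $D_*\psi_*=0$ and $UD^T=\sqrt J$, we find

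$$
m_n=\Big(\frac{S_n}{S}\Big)^{1/2}\frac{\det(\sqrt J)'}{\det\sqrt{J'}},\tag{3.1}
$$

where a prime denotes the upper left block of size $n-1$. We have let $L\to\infty$, using the strong convergence of $\sqrt J$. Equation (3.1) is the counterpart, for the quantum chain with a free surface, of Theorem 1.1 in Ref. [10].

With $u_k=y_k\rho_k^{-1/2}$ and $y_0=0$,

$$
u^T(J+\omega^2)u=\sum_{k\ge1}\Big[\frac{(y_k-y_{k-1})^2}{\rho_k}+\omega^2\mu_ky_k^2\Big].\tag{3.2}
$$

This is the energy of a ladder network. Set $y_n=1$, and let the admittances $Y_-(\omega)$ and $Y_+(\omega)$ be the minimal energies to the left and to the right of node $n$. The capacitance $\mu_n$ is counted on the right. Both $Y_\pm$ increase with $\omega$, while $Y_\pm/\omega^2$ decrease. Their sum $Y$ satisfies $(J+\omega^2)^{-1}_{nn}=1/(\rho_nY)$.

Let $x_j^2$ be the eigenvalues of $J'$ and $\phi_j>0$ the last components of its normalized eigenvectors. Then $\rho_nY_-=1-\lambda_{n-1}^2\sum_j\phi_j^2/(x_j^2+\omega^2)$ and $Y_-(0)=1/S_n$. Thus

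$$
X(\omega)\equiv Y_-(\omega)-\frac1{S_n}=\int\frac{\omega^2\,d\nu(x)}{x^2+\omega^2},\tag{3.3}
$$

where $\nu$ has mass $\nu_j=\lambda_{n-1}^2\phi_j^2/(\rho_nx_j^2)$ at $x_j>0$.

By the block inversion formula, $[(J+\omega^2)^{-1}]'-(J'+\omega^2)^{-1}$ has rank one. Inserting it in $\sqrt J=\frac2\pi\int_0^\infty[1-\omega^2(J+\omega^2)^{-1}]\,d\omega$ gives $J'^{-1/4}(\sqrt J)'J'^{-1/4}=1-Q$, with

$$
Q_{jl}=\frac2\pi\int_0^\infty\frac{\sqrt{x_j\nu_j\,x_l\nu_l}\ \omega^2\,d\omega}{(x_j^2+\omega^2)(x_l^2+\omega^2)\,Y(\omega)} .\tag{3.4}
$$

This Gram matrix has the same nonzero eigenvalues as the operator on $L^2(ds)$, $\omega=e^s$, with kernel

$$
W(s,s')=\frac2\pi\frac{(\omega\omega')^{3/2}}{\sqrt{Y(\omega)Y(\omega')}}\int\frac{x\,d\nu(x)}{(x^2+\omega^2)(x^2+\omega'^2)} .\tag{3.5}
$$

Since $0\le Q<1$, we arrive at

$$
m_n=\Big(\frac{S_n}{S}\Big)^{1/2}\exp\Big[-\int\varphi(s)\,ds\Big],\qquad \varphi(s)=\sum_{j\ge1}\frac{W^j(s,s)}j .\tag{3.6}
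$$

The kernel is unchanged when $X$ and $Y$ are multiplied by a common constant. A change of frequency unit only translates $s$.

Two bounds are expressed through $p=X/Y$. Applying (3.4) to the positive vector $(\nu_l/x_l)^{1/2}$ multiplies each component by at most $\sup p$. In (3.5) we use $(x^2+\omega^2)(x^2+\omega'^2)\ge x^2(\omega+\omega')^2$ and the Cauchy–Schwarz inequality. The results are

$$
\|W\|\le\sup p,\qquad 0\le W(s,s')\le\frac{\sqrt{p(\omega)p(\omega')}}{\pi\cosh\frac12(s-s')} .\tag{3.7}
$$

In particular, $p\le p_0<1$ implies $0\le\varphi\le p/[\pi(1-p_0)]$.

We now show that $\varphi(s)$ depends essentially on nearby frequencies only. Consider any kernel with $\|W\|\le p_0<1$ and $|W(s,s')|\le Ce^{-|s-s'|/2}$. As in the Combes–Thomas argument [12], conjugation by $e^{\pm2\eta s}$ changes its norm by $O(\eta)$. For small $\eta>0$ this gives $|W^j(s,s')|\le Cp_1^je^{-2\eta|s-s'|}$ with $p_1<1$. Writing $W^j-\widetilde W^j$ as a telescoping sum, we obtain for two such kernels

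$$
|\varphi(s)-\widetilde\varphi(s)|\le C\sup_{s',s''}e^{-\eta|s'-s|-\eta|s''-s|}\,|W-\widetilde W|(s',s'').\tag{3.8}
$$

To pass from kernels to admittances, we use $x=\frac2\pi\int_0^\infty x^2du/(x^2+u^2)$, which yields

$$
\int\frac{x\,d\nu(x)}{(x^2+\omega^2)(x^2+\omega'^2)}=-\frac2\pi\int_0^\infty X[u^2,\omega^2,\omega'^2]\,du .\tag{3.9}
$$

The bracket is the second divided difference of $X$ as a function of $\omega^2$.

Suppose that two networks have $p,\widetilde p\le p_0$ and that $|X-\widetilde X|+|Y-\widetilde Y|\le\epsilon Y$ for $|s-s_0|\le\ell$. Normalize $s_0=0$ and $Y(1)=1$, so that $e^{-2|s|}\le Y\le e^{2|s|}$. Take $\ell'\le\ell$ and $|s|,|s'|\le\ell'/2$.

In the range $|\ln u|>\ell'$, the numerator $x$ in (3.9) is replaced by at most $e^{-\ell'}(1+x^2)$. By the estimate used for (3.7), this range contributes $O(e^{-\ell'/2})$ to either kernel.

In the remaining range, the first three $s$ derivatives of $X$ are bounded by $CX$, according to (3.3), and likewise for $\widetilde X$. Interpolation then bounds the first two derivatives of $X-\widetilde X$ by $C\epsilon^{1/3}e^{C\ell'}$. Hence $|W-\widetilde W|\le C(\epsilon^{1/3}e^{C\ell'}+e^{-\ell'/2})$. Choosing $\ell'=\min(\ell,c|\ln\epsilon|)$ and using (3.8), we get

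$$
|\varphi(s_0)-\widetilde\varphi(s_0)|\le C(\epsilon^c+e^{-c\ell}).\tag{3.10}
$$

## IV. General marginal sequence

Consider a stretch of the ladder adjacent to node $n$, with total resistance $\rho$ and capacitance $\mu$. The admittance on that side satisfies

$$
\tfrac14\min(\rho^{-1},\omega^2\mu)\le Y_\pm\le\rho^{-1}+\omega^2\mu .\tag{4.1}
$$

For the upper bound, let $y$ fall to zero across the stretch, linearly in the resistance. For the lower bound, note that $y$ either stays above $1/2$ on the stretch or drops by at least $1/2$.

Stretches of length $\asymp\Lambda^i$, together with (2.7), give

$$
Y_\pm\asymp\frac1{\rho(I_i)}\asymp\omega^2\mu(I_i)\qquad(\omega\asymp\Omega^{-i},\ 0\le i\le K).\tag{4.2}
$$

For $\omega\ge1$ we have $X\le1/\rho_n$ and $Y_+\ge\omega^2/\rho_n$.

For $\omega\le\Omega^{-K}$, the zero-frequency minimizer shows that $X\le\omega^2\mu([1,n])\le C\omega^2\mu(I_K)$. This is at most $CY_+$, by (4.2) and the monotonicity of $Y_+/\omega^2$. Also $Y\ge c/\rho(I_K)$. When $K<N$ this follows from $Y_-\ge1/S_n$, and when $K=N$ from (4.1) applied to the whole right half-line.

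Altogether,

$$
p\le p_0<1,\qquad p\le C\min\big(\omega^{-2},\,\omega^2\Omega^{2K}\big).\tag{4.3}
$$

The integral in (3.6) is therefore $\sum_{i<K}\Phi_i(n,t)+O(1)$, where

$$
\Phi_i(n,t)=\int_{-(i+1)\ln\Omega}^{-i\ln\Omega}\varphi(s)\,ds .\tag{4.4}
$$

We label the sites as in the numeration systems associated with substitutions [13]. The digit $e_i(n)$ records the types of $I_{i+1}$ and of its two neighbors, together with the position of $I_i$ inside $I_{i+1}$. Allowed digit sequences are the paths in the graph of the substitution induced on three-letter words. That substitution is primitive and has the same leading eigenvalue $\Lambda$ [14]. We extend $e(n)$ to negative $i$ in any allowed way.

Take a large $\ell$, a level $2\ell\le i\le K-2\ell$, and frequencies with $|s+i\ln\Omega|\le c_0\ell$. In this range (4.2) holds up to factors $e^{2c_0\ell}$. If $c_0$ is small, each of the following operations changes $Y_\pm$ by a relative amount $O(e^{-c\ell})$.

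(a) *Ground the ladder at the outer ends of the two neighbors of $I_{i+\ell}$.* The minimizer lies in $[0,1]$. Multiplying it by a cutoff that is linear in the resistance across a neighbor $I'$ raises the square root of the energy by at most $\rho(I')^{-1/2}$. This is exponentially small compared with $Y_\pm^{1/2}$, by (2.7).

(b) *Short-circuit $I_{i-\ell}$ and remove its capacitances.* Restoring this block raises $Y_\pm$ by at most $\omega^2\mu(I_{i-\ell})$, and raises $1/Y_\pm$ by at most $\rho(I_{i-\ell})$. Both changes are small by (2.7).

(c) *Replace each block $I$ of level $i-\ell$ by one resistance $\rho(I)$ and one capacitance $\mu(I)$.* The squared variation of $y$ on $I$ is at most $\rho(I)$ times its gradient energy there. Moving the capacitances to one end of each block therefore multiplies (3.2) by $1+O(\omega\Omega^{i-\ell})$.

(d) *Replace these elements by their limiting values.* We drop the errors in (2.5), and compute the ratios of the $\rho_k$ at the block origins with $t=0$ and $v_\infty$. These ratios involve a bounded number of terms $v_j$ at each level $j\ge i-\ell$. The relative error in each element is thus $O(e^{-c(i-\ell)}+\Lambda^{i+\ell}t)$, and the same bound holds for the minimal energy.

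In addition $Y_--X=1/S_n\le Ce^{-c\ell}Y$, by (2.7) and (2.8).

Up to a common factor and the frequency unit $\Omega^{-i}$, the resulting finite ladder depends only on $e_{i-\ell},\dots,e_{i+\ell}$. By (3.10), two values $\Phi_i(n,t)$ and $\Phi_{i'}(n',t')$ sharing these digits differ by $O(e^{-c\ell})$. Every allowed string of digits occurs at arbitrarily high levels. The Cauchy criterion thus defines a function $\Phi$ on two-sided paths, with

$$
|\Phi_i(n,t)-\Phi(T^ie(n))|\le Ce^{-c\min(i,K-i)} .\tag{4.5}
$$

This function is Hölder continuous: it varies by $O(e^{-c\ell})$ when the digits with $|i|\le\ell$ are held fixed.

The errors (4.5) have a bounded sum, and $(S_n/S)^{1/2}\asymp\min(1,nt)^{\beta_s}$ by (2.8). This proves (1.3).

A bar will denote the average over $n\le L$ as $L\to\infty$; the bounds hold for both its upper and its lower limit. For $n\ge1/t$ we have $K=N$, and the sum in (1.3) is fixed to within $O(1)$ by $e_0,\dots,e_{N-1}$. Each allowed string occurs with density $\asymp\Lambda^{-N}$.

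We now use the Ruelle–Perron–Frobenius theorem for a Hölder function on the paths of a primitive graph [15]. The sum of $\exp(-q\sum_{i<N}\Phi\circ T^i)$ over paths of length $N$ is $\asymp e^{NP(-q\Phi)}$, where $e^P$ is the simple, isolated leading eigenvalue of the transfer operator. The pressure is analytic in $q$, with derivative $-\mathbb E\Phi$ at $q=0$. Here $\mathbb E$ refers to the measure of maximal entropy. This proves (1.4).

The digits of a random site above level $j$ follow that measure up to $O(e^{-cj})$. The typical magnetization is therefore

$$
\exp\overline{\ln m}\asymp t^{\beta_{\rm typ}},\qquad \beta_{\rm typ}=\beta'(0)=\mathbb E\Phi/\ln\Lambda .\tag{4.6}
$$

The exponents are continuous in $\delta$, because $\Phi$ is a uniform limit of continuous functions of $\delta$ and the pressure is Lipschitz in the supremum norm. They depend on $v$ only through $v_\infty$. Indeed, the remaining dependence of the limiting ladders is through the normalization of $R_\pm$, which shifts $s$ by a constant and changes $\ln m_n$ by $O(1)$.

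## V. Weak modulation

We now take $v=v_\infty$, fix $q$ and let $\delta\to0$. According to (2.6),

$$
z=1+2\Delta\delta^2+O(\delta^4),\qquad \Delta=(\ln\Theta)''(0)/\ln\Lambda .\tag{5.1}
$$

Let $\ell$ be an integer of order $|\delta|^{-1/6}$, and put $Z_\ell=\mathbb E\exp(-q\sum_{i<\ell}\Phi\circ T^i)$. The Hölder bounds are uniform in $\delta$, and hence so is the spectral gap of the transfer operator. Consequently

$$
\ell\,\beta(q)\ln\Lambda=\ln Z_\ell-\ln Z_{2\ell}+O(e^{-c\ell}).\tag{5.2}
$$

To evaluate $Z_\ell$ we use an auxiliary continuous line. Set $V(\xi)=V_k$ for $k-1\le\xi<k$ on the first block of level $4\ell$, and extend it periodically. Then $|V|\le C\ell$. The line has resistance density $e^{-2\delta V}$ and capacitance density $e^{2\delta V}$. Its admittance $Y_-=X$ again has the form (3.3), by the spectral theory of strings [16].

Writing $Y_\pm=\omega e^{G_\pm}$, the series and parallel rules give

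$$
\partial_\xi G_\pm=\pm2\omega\sinh(G_\pm-2\delta V).\tag{5.3}
$$

After inverting the linear part, this equation is a contraction for complex $|\delta|\le c/\ell$ and $|\arg\omega|\le\pi/4$. Its periodic solution is analytic in $\delta$ and $s$, is odd in $\delta$, and is $O(|\delta|\ell)$. If $V=\sum_kc_ke^{ik\xi}$, its linear term is

$$
G_\pm^{(1)}=2\delta\sum_k\frac{2\omega}{2\omega\mp ik}\,c_ke^{ik\xi},\tag{5.4}
$$

and there is no quadratic term.

Put $\mathcal Y=e^{G_-}+e^{G_+}$. Equations (3.5) and (3.9) give $W=\mathcal Y^{-1/2}\mathcal N[e^{G_-}]\mathcal Y^{-1/2}$, where $\mathcal N[h]$ is linear in $h=X/\omega$.

Suppose that $h$ and its first two derivatives are bounded at every point $s''$ by $e^{|s''-s|/4}$. Order $u,\omega,\omega'$ as $u_1\le u_2\le u_3$. The divided difference in (3.9) is then at most $Ce^{|s-s'|/4}/(u_2u_3^2)$. Integration over $u$ gives

$$
|\mathcal N[h](s,s')|\le Ce^{-|s-s'|/2}\sup_{s''}e^{-|s''-s|/4}\big(|h|+|h'|+|h''|\big)(s'').\tag{5.5}
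$$

For $h=e^{i\kappa s}$ one has $d\nu=\frac2\pi\cosh(\pi\kappa/2)\,x^{i\kappa}dx$, so that

$$
\mathcal N[h](s,s')=\frac{\cosh(\pi\kappa/2)}{\pi^2}\int\frac{e^{i\kappa y}\,dy}{\cosh(s-y)\cosh(s'-y)} .
$$

Taking Fourier transforms identifies the map as

$$
\mathcal N[h]=h-\tau h\tau,\tag{5.6}
$$

where $\tau$ multiplies the component $e^{i\kappa s}$ by $\tanh(\pi\kappa/2)$.

At $\delta=0$ the operator $W=(1-\tau^2)/2$ has norm $1/2$, and

$$
\varphi=\int\frac{d\kappa}{2\pi}\ln(1+\operatorname{sech}\pi\kappa)=\frac18,\tag{5.7}
$$

which reproduces the exponent of the homogeneous chain. By (5.5) and (3.8), $\varphi-1/8$ is analytic and $O(|\delta|\ell)$ for complex $|\delta|\le c/\ell$.

Define

$$
F(\xi)=\int_{\mathcal I}(\varphi-\tfrac18)\,ds,\qquad \mathcal I=[-2\ell\ln\Omega,-\ell\ln\Omega],
$$

and let $\langle\cdot\rangle$ be the average over $\xi$. Operations (a)–(d), with $\ell/2$ in place of $\ell$, apply to the line and produce the same finite ladders as before. The only exception is an exponentially small fraction of points near the ends of the period. The digits involved follow the measure of maximal entropy up to $O(e^{-c\ell})$. Since $F$ is bounded,

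$$
Z_\ell=\Omega^{-q\ell/8}\,\langle e^{-qF}\rangle\,[1+O(e^{-c\ell})].\tag{5.8}
$$

Keeping $\mathcal I$ fixed, Cauchy's estimate on the disk $|\delta|\le c/\ell^2$ shows that the terms of $\ln\langle e^{-qF}\rangle$ beyond second order are $O(|\delta|^3\ell^6)=O(\delta^2)$.

To compute the first two orders, consider first smooth, rapidly decaying $G_\pm$. With $\mathcal A=e^{G_+}+\tau e^{G_-}\tau$, Eq. (5.6) gives $1-W=\mathcal Y^{-1/2}\mathcal A\mathcal Y^{-1/2}$. The variation of $\int(\varphi-\frac18)ds$ is thus $-\operatorname{tr}(\mathcal A^{-1}d\mathcal A-\mathcal Y^{-1}d\mathcal Y)$, the difference being of trace class.

We evaluate it in Fourier space, using

$$
\frac1{1+\tau^2}=\frac{1+\operatorname{sech}\pi\kappa}2,\qquad \frac\tau{1+\tau^2}=\frac{\tanh\pi\kappa}2 .
$$

The linear term is $\frac1{4\pi}\int(G_--G_+)\,ds$. With $\hat G(\kappa)=\int Ge^{-i\kappa s}ds$ taken at $\kappa=\kappa_1-\kappa_2$, the quadratic term is

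$$
\iint\frac{d\kappa_1d\kappa_2}{32\pi^2}\,
\frac{|\hat G_+|^2+|\hat G_-|^2-2\cosh(\pi\kappa)\operatorname{Re}\hat G_+\hat G_-^*}{\cosh\pi\kappa_1\cosh\pi\kappa_2}.
$$

At fixed $\kappa$, the inverse of the last denominator integrates to $2\kappa/\sinh\pi\kappa$. Setting $G_\mp=g\pm\chi$, we obtain to second order

$$
\int(\varphi-\tfrac18)\,ds=\frac1{2\pi}\int\chi\,ds+\frac1{8\pi^2}\int\kappa\Big[|\hat\chi|^2\coth\frac{\pi\kappa}2-|\hat g|^2\tanh\frac{\pi\kappa}2\Big]d\kappa .\tag{5.9}
$$

For a single mode $V=\cos(k\xi+\theta)$ observed at $\xi=0$, Eq. (5.4) gives

$$
g=\delta(1+\tanh u)\cos\theta,\qquad \chi=\delta\operatorname{sech}u\,\sin\theta,\qquad u=s-\ln(k/2).
$$

Adding a constant to $g$ leaves $W$ unchanged. By (5.5), the first- and second-order terms of $\varphi$ therefore decay as $e^{-c|u|}$.

Equation (5.9) remains valid although $g$ has different limits at the two ends. Bringing $g$ back to zero over a long distance $L$ changes the quadratic terms on both sides by $O(1/L)$. The term linear in $g$ integrates to zero, because (5.6) is symmetric under $s\to-s$ and $\tanh u$ is odd.

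The transforms of $\operatorname{sech}u$ and $\tanh u$ have moduli $\pi/\cosh(\pi\kappa/2)$ and $\pi/|\sinh(\pi\kappa/2)|$. Hence, to second order,

$$
\int(\varphi-\tfrac18)\,ds=\frac\delta2\sin\theta-\frac{\delta^2}8\cos2\theta .\tag{5.10}
$$

The quadratic term has zero average over the phase.

Distinct modes decouple in the average over $\xi$. Write $F=\delta F_1+\delta^2F_2+\cdots$, and let $d_k$ be the distance from $\ln|k|$ to the nearest end of $\mathcal I$. Then $\langle F_1\rangle=0$, and

$$
\langle F_2\rangle=\sum_{k\ne0}|c_k|^2O(e^{-cd_k}),\qquad
\langle F_1^2\rangle=\sum_{k\ne0}|c_k|^2\Big[\tfrac14\mathbf 1_{\mathcal I}(\ln|k|)+O(e^{-cd_k})\Big].\tag{5.11}
$$

It remains to estimate the Fourier weights. On a block of level $j$, the mean of $V$ measured from the block origin is $j(\ln\Theta)'(0)+O(1)$, and its variance is $j(\ln\Theta)''(0)+O(1)$. Both statements follow by differentiating $M(\alpha)^j$.

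An interval of length $L\asymp\Lambda^i$ consists of a bounded number of blocks of each level $j\le i$, whose means differ from a common value by $O(1+i-j)$. Averaging its variance over the position gives

$$
\sum_{k\ne0}|c_k|^2\Big[1-\frac{\sin^2(kL/2)}{(kL/2)^2}\Big]=\Delta\ln L+O(1),\qquad 1\le L\le\Lambda^{3\ell}.\tag{5.12}
$$

Intervals crossing the end of a period contribute only $O(\ell^2\Lambda^{-\ell})$.

The difference of the brackets for $2L$ and $L$ is nonnegative, and is bounded below when $1\le|k|L\le2$. Each octave in this range of $k$ thus carries a bounded weight. The other modes have total weight $O(\ell^2)$ and $d_k\ge c\ell$, so they are negligible.

The error sums in (5.11) are therefore $O(1)$. Subtracting (5.12) at $L=\Omega^\ell$ from (5.12) at $L=\Omega^{2\ell}$ gives $\langle F_1^2\rangle=\frac14\Delta\ell\ln\Omega+O(1)$. Hence

$$
\ln Z_\ell=\Big(-\frac q8+\frac{q^2}8\Delta\delta^2\Big)\ell\ln\Omega+O(\delta^2).
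$$

The same estimate holds for $2\ell$. Using (5.2), and the analogous identity $\ell\,\mathbb E\Phi=\frac18\ell\ln\Omega+\langle F\rangle+O(e^{-c\ell})$, we conclude that

$$
\beta(q)=\frac{qz}8-\frac{q^2}8\Delta\delta^2+O(|\delta|^{13/6}),\qquad
\beta_{\rm typ}=\frac z8+O(|\delta|^{13/6}).\tag{5.13}
$$

Together with (5.1), this proves (1.5). With the known values of $z$ [4], the exponent $\beta=\beta(1)$ of the mean magnetization is

$$
\beta=\frac18+A\ln^2r+o(\ln^2r),\tag{5.14}
$$

where $A=1/(288\ln2)$, $1/(128\ln2)$ and $1/(144\ln3)$ for the period-doubling, paper-folding and three-folding sequences, respectively.

## VI. Period-doubling sequence

We use the square of the substitution $1\to10$, $0\to11$, so that $\Lambda=4$, and put $\gamma=r^{2/3}$. At $t=0$, the four sub-blocks of any block have ranks $0,1,2,3$ and resistances in the ratios

$$
1:\gamma^{-1}:\gamma:1 .\tag{6.1}
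$$

Their capacitances are in the inverse ratios, and $\Omega=2+\gamma+\gamma^{-1}$. At any level, the resistance falls by a factor $\gamma$ from block number $k$ to block number $k+1$ when $f_k=1$. This happens exactly when $k$ contains an even number of factors 2.

One application of the original substitution changes the sign of $v$. Pairs of sites in the chain with ratio $1/r$ therefore reproduce the resistances and capacitances of the chain with ratio $r$, up to constant factors. The reduction of Sec. IV shows that the two chains have the same exponents, and it suffices to let $\gamma\to\infty$.

In this section constants do not depend on $\gamma$ unless indicated. They absorb the factor $(1-t)^k$, which varies by a bounded factor over a few blocks of level at most $N$.

We first bound the magnetization from above. Call a level $2\le i\le N$ *unfavorable* if the ranks of $I_{i-1}$ and $I_{i-2}$ form one of the pairs $12$, $13$, $20$, $21$. The site then lies between the sub-blocks $11$ and $22$ of $I_i$.

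Write $\rho=\rho(I_i)$ and $\mu=\mu(I_i)$. Sub-block $11$ carries all but a fraction $O(1/\gamma)$ of $\mu$ and has resistance $\asymp\rho\gamma^{-4}$. Sub-block $22$ carries all but a fraction $O(1/\gamma)$ of $\rho$. Applying (4.1) to the two parts of $I_i$ gives

$$
Y_+\le CE,\qquad c\min\Big(\frac\gamma\rho,\omega^2\mu\Big)\le Y_-\le\frac{C\gamma^4}\rho+\omega^2\mu,\qquad E\equiv\frac1\rho+\frac{\omega^2\mu}\gamma .\tag{6.2}
$$

Select every twelfth unfavorable level, $i_0<i_1<\cdots$. Each unfavorable pair contains a rank different from 2 and a rank different from 1. From one selected level to the next, both $\rho$ and $\mu$ therefore grow by at least $c\gamma^6$.

Put $\omega_j=[\rho(I_{i_j})\mu(I_{i_j})]^{-1/2}$. For each odd $j$ that has a successor, let $X_j$ be the contribution to (3.3) from $\omega_{j+1}<x\le\omega_{j-1}$. The rest of $Y_-$ is at most

$$
2Y_-(\omega_{j+1})+2\,\frac{\omega^2}{\omega_{j-1}^2}\,Y_-(\omega_{j-1}).
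$$

By (6.2) at the levels $i_{j\pm1}$, this is at most $CE$, where $E$, $\rho$ and $\mu$ now refer to level $i_j$. We apply the lower bound in (6.2) at $\omega^2=\gamma/\rho\mu$, and then the monotonicity of $X_j$ and $X_j/\omega^2$. For large $\gamma$ and all $\omega$,

$$
Y\le X_j+CE,\qquad X_j\ge c\min(\gamma/\rho,\omega^2\mu).\tag{6.3}
$$

By Fischer's inequality [17], the determinant of the positive matrix $1-Q$ is at most the product of the determinants of its diagonal blocks. We take the blocks belonging to the disjoint spectral intervals just defined; the remaining block has determinant at most 1. In each block, replacing $Y$ by its upper bound $X_j+CE$ decreases $Q$ and increases the determinant.

The resulting determinant is explicit. For $Y=X+a+b\omega^2$, consider the matrix $\mathcal J$ with diagonal entries $x_l^2$ and one extra row and column,

$$
\mathcal J_{0l}=\mathcal J_{l0}=x_l(\nu_l/b)^{1/2},\qquad \mathcal J_{00}=\Big(a+\sum_l\nu_l\Big)\Big/b .
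$$

It satisfies $(\mathcal J+\omega^2)^{-1}_{00}=b/Y$. The calculation leading to (3.4), followed by Cramer's rule, gives

$$
\det(1-Q)=\frac{(\mathcal J^{-1/2})_{00}}{\sqrt{(\mathcal J^{-1})_{00}}}=\frac2\pi\sqrt{ab}\int_0^\infty\frac{d\omega}{X+a+b\omega^2}.\tag{6.4}
$$

By (6.3), each block therefore contributes at most

$$
\frac2\pi\int_0^\infty\frac{dy}{1+y^2+c\gamma\min(1,y^2)}\le C\gamma^{-1/2}.
$$

A site with $B$ unfavorable levels thus has

$$
m_n\le(C\gamma^{-1/2})^{B/24-2}.\tag{6.5}
$$

The ranks of a random site are independent and uniform. For $q>0$, it follows that $4^N\,\overline{m^q}$ grows no faster than the $N$th power of a $4\times4$ matrix. Its entries are $(C\gamma^{-1/2})^{q/24}$ on the four unfavorable pairs and 1 elsewhere. The limiting matrix as $\gamma\to\infty$ has the positive eigenvector $(2,1,1,2)$, with eigenvalue 3. Therefore

$$
\liminf_{\gamma\to\infty}\beta(q)\ge1-\frac{\ln3}{\ln4}.\tag{6.6}
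$$

For the opposite bound we use sites in the clusters suggested by the renormalization picture of Ref. [9]. Fix an integer $M\ge2$ and consider

$$
n=4^Nk_N+\sum_{j<N}d_j4^j,\qquad d_j\in\{-1,0,1\},\tag{6.7}
$$

with $k_N\ge3$ odd and $d_j=0$ whenever $M$ divides $j$. These sites have density at least $c\,3^{N(1-1/M)}4^{-N}$.

Define $k_i=4k_{i+1}+d_i$. By induction, $f=1$ at $4k_{i+1}-1$, $4k_{i+1}$ and $4k_{i+1}+1$. Hence the four blocks of level $i$ numbered $4k_{i+1}-1,\dots,4k_{i+1}+2$ have resistances falling by a factor $\asymp\gamma$ at each step. The site lies in one of the blocks $I_-$, $I_+$ numbered $k_i$, $k_i+1$, which are among these four.

For $M\le i<N$ we have $|n-4^ik_i|\le4^i(\frac13-4^{-M})$. So $n$ lies to the right of the sub-block of $I_-$ with ranks $2\ldots2$, and to the left of the sub-block of $I_+$ with ranks $1\ldots1$, both strings having length $M$. These sub-blocks carry all but a fraction $O(M/\gamma)$ of $\rho_*=\rho(I_-)$ and $\mu_*=\mu(I_+)$, respectively.

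The part of $I_-\cup I_+$ to the left of $n$ therefore has resistance at least $c\rho_*$ and capacitance at most $C_M\mu_*/\gamma$. The part to the right has capacitance at least $c\mu_*$ and resistance at most $C_M\rho_*/\gamma$.

At least one of these parts can be extended by a further block out of the four. This gains a factor $\gamma$ in its lower bound and preserves its upper bound. With $y=\omega^2\rho_*\mu_*$, Eq. (4.1) gives, in the two cases,

$$
\frac{Y_-}{Y_+}\le C_M\frac{1+y}{\gamma\min(\gamma,y)}\qquad\text{or}\qquad
\frac{Y_-}{Y_+}\le C_M\frac{1+y/\gamma}{\gamma\min(1,y)} .\tag{6.8}
$$

Both bounds are $O(\gamma^{-1/2})$ for $c\gamma^{-1/2}\le y\le C\gamma^{3/2}$. Since $\rho_*\mu_*\asymp\gamma\Omega^{2i}$ and $\Omega\asymp\gamma$, the corresponding frequency ranges overlap for successive $i$. Thus $p\le C_M\gamma^{-1/2}$ throughout $\Omega^{1-N}\le\omega\le\Omega^{-M-1}$.

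By (3.7), the restriction of $W$ to this range has a density $\varphi$ bounded by $C_M\gamma^{-1/2}$. By (3.8), the density of the full kernel differs from it by terms decaying exponentially away from the ends of the range. Consequently

$$
-\ln m_n\le C_MN\gamma^{-1/2}\ln\Omega+C_{\gamma,M}.\tag{6.9}
$$

Keeping only the sites (6.7) in the average, we obtain

$$
\limsup_{\gamma\to\infty}\beta(q)\le1-\Big(1-\frac1M\Big)\frac{\ln3}{\ln4}.
$$

Letting $M\to\infty$ and using (6.6) proves (1.6).

## VII. Discussion

The surface exponent of a marginal chain is given by the leading eigenvalue of a finite matrix. Equations (1.3) and (1.4) extend this description to the interior, where the matrix is replaced by a transfer operator acting on the addresses of the sites. The crossover takes place at $n\asymp1/t$, and the power laws carry no logarithmic factors.

Each level of the hierarchy contributes to $\ln m_n$ a term that depends on the position of the site at that level. This accounts for site-dependent exponents such as those observed in Ref. [4].

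The multifractality suggested there is established in two regimes. When $\Delta>0$, Eq. (1.5) gives $\frac18<\beta<\beta_{\rm typ}$ and $\beta(2)<2\beta$ for all sufficiently small $\delta\neq0$. For the strongly modulated period-doubling chain, all positive moments approach the same exponent. The typical exponent instead diverges, by (6.5), since one level in four is unfavorable on average.

For that sequence, $\beta$ is continuous in $r$ and takes every value between $1/8$ and $1-\ln3/\ln4\simeq0.2075$. The strong-disorder prediction [9] is exact in the limit of strong modulation, and does not hold at weak modulation.

We have not obtained an elementary expression for $\beta(q)$ at intermediate modulation, nor shown that $\beta$ is monotonic in $|\ln r|$. Sequences with a Jordan block on the unit circle, or with an eigenvalue of modulus one that is not a root of unity, generally violate (2.2) and are not covered.
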